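\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sier}{\mathbb{S}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\om}{\omega}
\newcommand{\Fin}{P_{\mathrm{fin}}}
\newcommand{\I}[1]{\mathbf{I}({#1})}

\begin{document}

\title{Short Proofs for Effective Quasi-Polish Spaces:\\ Domain Presentations and Separation Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Brecht, Kihara and Selivanov proved that the effective quasi-Polish spaces are the spaces of non-compact elements of computable domains, and that the separation axioms are simultaneously $\Pi^1_1$-hard for overt spaces of this kind. We give short proofs of both theorems at full strength. The first uses one order on finite sets, defined by a length of agreement. The second multiplies a fixed counterexample by the set of paths of a tree and adds a dense sequence of isolated points.
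\end{abstract}

\section{Introduction}\label{intro}

Quasi-Polish spaces \cite{br} provide a common setting for computability on Polish spaces and on countably based domains. Their effective counterparts, the EQP-spaces, can be given either as $\Pi^0_2$-subspaces of the Scott domain $P\om$ or as spaces of ideals of c.e.\ transitive relations \cite{br1,br2}. De Brecht, Kihara and Selivanov \cite{bks} based a systematic study of EQP-spaces on the second description.

Their paper does not designate a single main theorem, so we treat two of its principal results. One is the effective domain-characterization \cite[Theorem 2]{bks}, which is the first result announced in its abstract. The other is the theorem on separation axioms \cite[Theorem 8]{bks}, which has its longest proof. Both become easier if one works with $\Pi^0_2$-definitions and passes to ideals only once.

In \cite{bks}, the hard direction of the domain-characterization takes two conversions. A $\Pi^0_2$-set is turned into a c.e.\ transitive relation by a theorem of \cite{br1}, whose direct proof in \cite{br2} uses a relation with six clauses. A second relation, with four clauses, makes this presentation computable. We replace both by the relation ``$F\subseteq G$ and $\ell(F)<\ell(G)$'' on finite sets, where $\ell$ is a length of agreement of the kind used in priority arguments. The use of finite approximations for this purpose goes back to \cite[Theorem 53]{br}. The closest construction we know is a non-effective one of Kaneko and Yokoyama \cite[Section 2.4]{ky}, who order pairs $(n,q)$ where the finite set $q$ satisfies the defining conditions up to the $n$th. They also obtain a presentation of $\mathbf{\Pi}^0_2$-sets by non-principal filters in $\mathsf{RCA}_0$. We have not compared our argument with that formalised proof, and we offer it as a streamlined form of a known method.

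For the separation axioms we change the method. The proof in \cite{bks} attaches three different relations to a tree. For each relation it classifies the ideals and determines the topology in the well-founded and ill-founded cases. The first of these constructions is also the one used in the recent completeness theorem of Gao, Li and Miao \cite{glm}. We use the product $Z\times[T]$, where $Z$ is a fixed counterexample and $[T]$ is the set of paths of the tree. This product is either empty or satisfies the same separation axioms as $Z$. It need not be overt, but a sequence of isolated points repairs this for all the axioms at once.

Several ingredients of this second argument have precedents. A product with $[T]$ occurs in a referee's suggestion for the non-metrizable case, recorded in \cite[Section 10]{bks}, where it is added as a closed set to a Polish topology. Letting isolated points accumulate on a given space is a classical way to build compactifications of $\N$. Our counterexamples are variants of the line with two origins and the double origin topology (see \cite{ss} for the latter), and quasi-Polish spaces separating these axioms were already given in \cite{knp}.

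Section \ref{prel} lists the definitions and standard facts we need. Section \ref{dom} proves the domain-characterization, and Section \ref{sep} proves the theorem on separation axioms. The proofs use no result of \cite{bks} and do not assume the ideal characterization of \cite{br1}.

\section{Preliminaries}\label{prel}

Our terminology agrees with \cite{bks}. An \emph{effective space} is a $T_0$-space with a numbered base $(B_k)_{k\in\om}$ such that the sets $B_i\cap B_j$ are uniformly \emph{effectively open}, that is, c.e.\ unions of basic sets. A point $x$ is named by the enumerations of $e(x)=\{k\mid x\in B_k\}$, and computability of maps and sequences refers to these names. We write $\simeq_e$ for computable homeomorphism. The space is \emph{c.e.}, or \emph{overt}, if $\{k\mid B_k\neq\emptyset\}$ is c.e. A space with a computable dense sequence is overt, since one can search for a term of the sequence in $B_k$.

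A subset of an effective space is $\Pi^0_2$ if it has the form
\[
\{x\mid \forall i\,(x\in U_i\to x\in V_i)\}
\]
with $U_i,V_i$ uniformly effectively open. The space $P\om$ has the basic sets $\{x\subseteq\om\mid D\subseteq x\}$, $D$ finite. An \emph{EQP-space} is an effective space computably homeomorphic to a $\Pi^0_2$-subset of $P\om$. An index of that subset is a \emph{$\Pi^0_2$-index} of the space.

EQP-spaces are closed, uniformly in indices, under $\Pi^0_2$-subspaces (merge the two lists of implications), finite products (use the join $x\oplus y$), and finite disjoint unions (work inside $\N\times P\om$). The discrete space $\N$, the real line $\R$, the Baire space $\Baire$ and the Sierpi\'nski space $\Sier$ are EQP-spaces with computable dense sequences. We regard $\Sier=\{0,1\}$ as a set of truth values, with $\{1\}$ open and $\{0\}$ not open.

An \emph{ideal} of a transitive relation $\prec$ is a non-empty lower set $I$ such that for all $a,b\in I$ there is $c\in I$ with $a\prec c$ and $b\prec c$. The space $\I{\prec}$ of ideals has the basic sets $\{I\mid a\in I\}$. If $\prec$ is a c.e.\ relation on $\om$, this definition exhibits $\I{\prec}$ as a $\Pi^0_2$-subspace of $P\om$. We let $\iota(n)$ be the space of ideals of the transitive closure of the $n$th c.e.\ binary relation on $\om$.

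Domains carry the Scott topology (see \cite{aj}), and $K(Y)$ is the set of compact elements of $Y$, those with $y\ll y$. A \emph{computable domain} is a continuous domain $Y$ with a domain basis $(b_i)_{i\in\om}$ for which $b_i\ll b_j$ is decidable. Its basic open sets are $B_i=\{y\mid b_i\ll y\}$. It is a \emph{computable algebraic domain} if the $b_i$ are exactly the compact elements, in which case $b_i\ll b_j$ means $b_i\leq b_j$.

We use three textbook facts, the first two from \cite[Section 2.2]{aj} and the third from \cite[Chapter 16]{ro}.
\begin{enumerate}
\item[(F1)] The ideals of a partial order form an algebraic domain under inclusion. Its compact elements are the principal ideals, and its Scott topology is the topology defined above.
\item[(F2)] If $D$ is a directed subset of a continuous domain, then $x\ll\sup D$ iff $x\ll d$ for some $d\in D$.
\item[(F3)] For each $\Pi^1_1$ set $F\subseteq\om$ there are uniformly computable trees $T_p\subseteq\om^{<\om}$ such that $p\in F$ iff the set $[T_p]$ of infinite paths is empty.
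\end{enumerate}

\section{On domain presentations of EQP-spaces}\label{dom}

We first pass from a $\Pi^0_2$-definition directly to a computable order. Let $\Fin(x)$ be the set of finite subsets of $x$, and identify $\Fin(\om)$ with $\om$ by canonical indices.

\begin{proposition}\label{order}
From a $\Pi^0_2$-index of an EQP-space $X$ one can compute a decidable strict partial order $\prec$ on $\Fin(\om)$ with $X\simeq_e\I{\prec}$. The ideals of $\prec$ are exactly the non-principal ideals of its reflexive closure $\preceq$.
\end{proposition}

\begin{proof}
Using the map $x\mapsto x\oplus\om$, we may assume that
\[
X=\{x\subseteq\om\mid\forall i\,(x\in U_i\to x\in V_i)\}
\]
and that all members of $X$ are infinite. For a finite set $F$, write $F\Vdash U$ if $F$ belongs to one of the basic sets enumerated into $U$ within $|F|$ steps. Let $\ell(F)$ be the greatest $n\leq|F|$ such that $F\Vdash U_i\to F\Vdash V_i$ holds for all $i<n$. Then $\ell$ is computable, so
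\[
F\prec G\iff F\subseteq G\ \text{ and }\ \ell(F)<\ell(G)
\]
is a decidable strict partial order.

Below, ``for large $F\subseteq x$'' means for all $F\in\Fin(x)$ that contain a suitable finite subset of $x$. If $x$ is infinite and $U$ is fixed, then for large $F\subseteq x$ we have $F\Vdash U$ iff $x\in U$. This has two consequences.
\begin{enumerate}
\item[(a)] If $x\in X$, then for every $n$ we have $\ell(F)>n$ for large $F\subseteq x$.
\item[(b)] If $x\notin X$, then for some $n$ we have $\ell(F)\leq n$ for large $F\subseteq x$. (Take $n=|x|$ if $x$ is finite, and otherwise any $n$ with $x\in U_n\setminus V_n$.)
\end{enumerate}

By (a), the lower set $\Fin(x)$ is an ideal of $\prec$ for each $x\in X$. Every ideal of $\prec$ is an ideal of $\preceq$ without a greatest element, hence is non-principal.

Conversely, let $I$ be a non-principal ideal of $\preceq$ and put $x=\bigcup I$. By directedness, any $F\in\Fin(x)$ is contained in some $G_0\in I$. Since $I$ has no maximal element, it contains a chain $G_0\prec G_1\prec\cdots$. Here $F\subseteq G_m\subseteq x$ and $\ell(G_m)\geq m$. As $F$ was arbitrary, (b) gives $x\in X$. Moreover $F\prec G_m$ for $m>\ell(F)$, so $F\in I$. Thus $I=\Fin(x)$.

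Both kinds of ideals are therefore exactly the sets $\Fin(x)$ with $x\in X$. The maps $x\mapsto\Fin(x)$ and $I\mapsto\bigcup I$ are computable and mutually inverse.
\end{proof}

\begin{theorem}[{\cite[Theorem 2]{bks}}]\label{char}
The following conditions on an effective space $X$ are equivalent.
\begin{enumerate}
\item[(1)] $X$ is an EQP-space.
\item[(2)] $X\simeq_e Y\setminus K(Y)$ for some computable algebraic domain $Y$.
\item[(3)] $X\simeq_e Y\setminus K(Y)$ for some computable domain $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\to$(2). Take $Y=\I{\preceq}$ with $\preceq$ as in Proposition \ref{order}, and apply (F1). Inclusion between principal ideals is decidable because $\preceq$ is.

(2)$\to$(3) holds by definition.

(3)$\to$(1). Let $(b_i)$ be the basis of $Y$ and write $i\lhd j$ for $b_i\ll b_j$. By (F2), each set $e(y)=\{i\mid b_i\ll y\}$ is an ideal of $\lhd$, and each ideal $I$ equals $e(\sup_{i\in I}b_i)$. So $e$ is a computable homeomorphism of $Y$ onto the $\Pi^0_2$-set $\I{\lhd}\subseteq P\om$.

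A point $y$ is compact iff some $i\in e(y)$ satisfies $j\lhd i$ for all $j\in e(y)$. Indeed, such an $i$ gives $y\leq b_i\ll y$. Conversely, if $y\ll y$, then (F2) gives $i\in e(y)$ with $y\ll b_i$, and this $i$ works. Hence $e(Y\setminus K(Y))$ is defined within $\I{\lhd}$ by
\[
\forall i\,\bigl(i\in I\to\exists j\in I\ \neg(j\lhd i)\bigr).
\]
This condition is $\Pi^0_2$ because $\lhd$ is decidable.
\end{proof}

\section{Index sets of separation axioms}\label{sep}

We now turn to the second theorem. Let $\C_1\supseteq\C_2\supseteq\C_3\supseteq\C_4$ be the classes of $T_1$, Hausdorff, $T_{2.5}$ and metrizable spaces, in this order. Here $T_{2.5}$ means that distinct points have disjoint closed neighborhoods. Each class is closed under subspaces, finite products and finite disjoint unions.

\begin{theorem}\label{hard}
Let $F_1\supseteq F_2\supseteq F_3\supseteq F_4$ be $\Pi^1_1$ subsets of $\om$. There is a computable function $f$ such that, for every $p$, the EQP-space $\iota(f(p))$ is overt and
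\[
\iota(f(p))\in\C_j\iff p\in F_j\qquad(j=1,2,3,4).
\]
\end{theorem}

For $\Pi^1_1$ sets $M\subseteq H\subseteq F$, the tuple $(F,H,H,M)$ gives \cite[Theorem 8]{bks}: the space is metrizable for $p\in M$, Hausdorff and non-metrizable for $p\in H\setminus M$, $T_1$ and non-Hausdorff for $p\in F\setminus H$, and not $T_1$ for $p\notin F$. Four equal sets give \cite[Theorem 7]{bks}, and the general case is the extension stated at the end of \cite[Section 10]{bks}.

We need two lemmas. The first handles the tree, and the second supplies the counterexamples.

\begin{lemma}\label{pad}
Let $Z$ be a non-empty EQP-space with a computable dense sequence. Uniformly in a computable tree $T$ one can find a $\Pi^0_2$-subspace $Z^T$ of $Z\times\Baire\times\R$, with a computable dense sequence, such that $Z^T\simeq_e\N$ if $[T]=\emptyset$, and $Z$ embeds in $Z^T$ otherwise.
\end{lemma}

\begin{proof}
Let $(B_k)$ be the base of $Z\times\Baire$, and let $(w_n)$ be a computable dense sequence in $Z\times\Baire$ in which every term is repeated infinitely often. Put
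\[
Z^T=\bigl(Z\times[T]\times\{0\}\bigr)\ \cup\ \{(w_n,2^{-n})\mid n\in\om\}.
\]
The computable sequence $(w_n,2^{-n})$ is dense in $Z^T$, because each non-empty $B_k$ contains $w_n$ for infinitely many $n$. If $[T]=\emptyset$, this sequence is the whole space, and $n$ can be computed from the last coordinate. If $y\in[T]$, then $z\mapsto(z,y,0)$ embeds $Z$ in $Z^T$.

Since $Z\times\Baire$ is $T_0$, a point $(w,r)$ with $w=(z,y)$ lies in $Z^T$ iff
\begin{gather*}
r\in\{0\}\cup\{2^{-n}\mid n\in\om\},\qquad\quad y\notin[T]\to r\neq0,\\
\forall n,k\ \bigl(2^{-n-1}<r<2^{-n+1}\to(w\in B_k\leftrightarrow w_n\in B_k)\bigr).
\end{gather*}
The first condition is effectively closed. The others are conjunctions of implications between effectively open conditions. (The statement $w_n\in B_k$ is c.e.\ in $n,k$ and does not involve $(w,r)$, so it is effectively open.) Thus $Z^T$ is $\Pi^0_2$, uniformly in $T$.
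\end{proof}

\begin{lemma}\label{examples}
There are EQP-spaces $Z_1,\dots,Z_4$ with computable dense sequences such that $Z_k\in\C_j$ iff $j<k$.
\end{lemma}

\begin{proof}
Take $Z_1=\Sier$. The other three spaces are lines with two origins. For effectively open $A,B\subseteq\R\setminus\{0\}$, let $L(A,B)$ be the $\Pi^0_2$-set of all $(x,s,t)\in\R\times\Sier^2$ satisfying
\begin{gather*}
(s\wedge x\neq0)\leftrightarrow x\in A,\qquad (t\wedge x\neq0)\leftrightarrow x\in B,\\
s\vee t\vee x\neq0,\qquad (s\wedge t)\to x\neq0.
\end{gather*}
It consists of an open copy of $\R\setminus\{0\}$ and the points $a=(0,1,0)$ and $b=(0,0,1)$. These have the basic neighborhoods $\{a\}\cup(A\cap(-\varepsilon,\varepsilon))$ and $\{b\}\cup(B\cap(-\varepsilon,\varepsilon))$. Together with the non-zero rationals, they form a computable dense sequence. The continuous projection to $\R$ shows that any two distinct points, other than the pair $a,b$, have disjoint closed neighborhoods. Each of $a,b$ has a neighborhood omitting the other, so $L(A,B)$ is $T_1$.

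Now let $A=\{x\neq0\mid\sin(1/x)>0\}$ and $A'=\{x\neq0\mid\sin(1/x)<0\}$. The points $c_n=1/(n\pi)$, $n\geq1$, tend to $0$ and lie on the boundary of both sets.
\begin{itemize}
\item $Z_2=L(A,A)$ is not Hausdorff, since any neighborhoods of $a$ and $b$ meet.
\item $Z_3=L(A,A')$ is Hausdorff, since $A\cap A'=\emptyset$. It is not $T_{2.5}$, since every closed neighborhood of $a$ or of $b$ contains almost all $c_n$.
\item $Z_4=L(A,\emptyset)$ is $T_{2.5}$, since $\{b\}$ is clopen. Every closed neighborhood of $a$ contains almost all $c_n$, while the neighborhood $\{a\}\cup A$ contains none. So $Z_4$ is not regular, hence not metrizable.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
By (F3), choose uniformly computable trees $T(k,p)$ such that $[T(k,p)]=\emptyset$ iff $p\in F_k$. Put
\[
X_p=\bigsqcup_{k=1}^{4}Z_k^{T(k,p)}.
\]
By Lemma \ref{pad}, $X_p$ has a computable dense sequence, and a $\Pi^0_2$-index of it can be computed from $p$. Proposition \ref{order} then gives a computable $f$ with $\iota(f(p))\simeq_e X_p$. The space $\iota(f(p))$ inherits a computable dense sequence, so it is overt.

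If $p\in F_k$, the $k$th summand is discrete and lies in every $\C_j$. If $p\notin F_k$, it contains a copy of $Z_k$ and is contained in $Z_k\times\Baire\times\R$. It then lies in $\C_j$ iff $Z_k$ does, that is, iff $j<k$. Hence $X_p\in\C_j$ iff $p\in F_k$ for all $k\leq j$, which is equivalent to $p\in F_j$.
\end{proof}

\begin{remark}
Lemma \ref{pad} does not mention separation axioms. It shows that the $\iota$-index set of a class of spaces is $\Pi^1_1$-hard whenever the class is closed under homeomorphisms and subspaces, contains $\N$, and omits some EQP-space with a computable dense sequence. Also, $\Sier^T\simeq_e\N$ iff $[T]=\emptyset$. So the relation $\iota(m)\simeq_e\iota(n)$ is $\Pi^1_1$-hard, which matches the upper bound for it in \cite[Theorem 6]{bks}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{aj} S. Abramsky, A. Jung. Domain theory. In: \emph{Handbook of Logic in Computer Science}, vol.~3, Clarendon Press, Oxford, 1994.

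\bibitem{br} M. de Brecht. Quasi-Polish spaces. \emph{Annals of Pure and Applied Logic} 164 (2013), 356--381.

\bibitem{br2} M. de Brecht. Some notes on spaces of ideals and computable topology. arXiv:2004.13375, 2020.

\bibitem{bks} M. de Brecht, T. Kihara, V. Selivanov. Ideal presentations and numberings of some classes of effective quasi-Polish spaces. arXiv:2301.08469. Statement numbers refer to the version of January 2023.

\bibitem{br1} M. de Brecht, A. Pauly, M. Schr\"oder. Overt choice. \emph{Computability} 9 (2020). arXiv:1902.05926.

\bibitem{glm} S. Gao, Q. Li, H. Miao. A universal quasi-Polish space. arXiv:2610.11417, 2026.

\bibitem{ky} Y. Kaneko, K. Yokoyama. Quasi-Polish spaces and spaces of filters in second-order arithmetic. arXiv:2605.15052, 2026.

\bibitem{knp} T. Kihara, K. M. Ng, A. Pauly. Enumeration degrees and non-metrizable topology. arXiv:1904.04107, 2019.

\bibitem{ro} H. Rogers, Jr. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

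\bibitem{ss} L. A. Steen, J. A. Seebach, Jr. \emph{Counterexamples in Topology}, 2nd ed. Springer, 1978.

\end{thebibliography}

\end{document}
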